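\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\MCG}{\mathrm{MCG}}

\begin{document}

\title[A short proof of Rib\'on's fixed point theorems]
{A short proof of Rib\'on's fixed point theorems for nilpotent actions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class. Primary: 37C85, 37E30; Secondary: 30C62, 37C25, 55M20}
\maketitle

\section*{Abstract}
Rib\'on proved that a locally nilpotent group of $C^1$ diffeomorphisms of a compact surface $S$ with $\chi(S)\neq0$ has an orbit whose size is bounded in terms of $\chi(S)$. When $\chi(S)<0$ and the elements are isotopic to the identity, he found a common contractible fixed point.

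We give a shorter proof of both results. It is an induction on the Hirsch length for groups of quasiconformal diffeomorphisms of the disc that commute with a Fuchsian group.

\section{Introduction}
Let $S$ be a compact connected surface, possibly with boundary. If $\chi(S)<0$, a homeomorphism $f$ isotopic to the identity has exactly one lift to the universal cover that commutes with the deck group, its \emph{identity lift}. The fixed points of this lift project onto the set $\Fix_c(f)$ of \emph{contractible} fixed points. This set has index $\chi(S)$, so it is non-empty. For a group $G$ of such maps one asks whether $\Fix_c(G)=\bigcap_{f\in G}\Fix_c(f)$ is non-empty too.

Common fixed points on surfaces with $\chi(S)\ne0$ were first found for connected Lie groups, by Lima \cite{Li} in the abelian case and by Plante \cite{P2} in the nilpotent case. Bonatti \cite{B1,B2} treated commuting diffeomorphisms near the identity, and Druck, Fang and Firmo \cite{DFF} extended his result on the sphere to nilpotent groups.

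Away from the identity, Handel \cite{H} and then Franks, Handel and Parwani \cite{FHP1,FHP2} settled the abelian case using Thurston normal forms relative to infinite sets. Rib\'on treated nilpotent groups on the plane and the sphere in \cite{R1}. Building on that work and on \cite{FHP2}, he obtained the following two theorems in \cite{R2}. We write $G_0$ for the subgroup of elements of $G$ that are isotopic to the identity.

\begin{thmx}[Rib\'on]\label{A}
Suppose $\chi(S)\neq0$. There is a number $m$, depending only on $\chi(S)$, such that every locally nilpotent group $G<\Diff^1(S)$ has an orbit with at most $m$ points. When $\chi(S)<0$, such an orbit exists inside $\Fix_c(G_0)$.
\end{thmx}

\begin{thmx}[Rib\'on]\label{B}
Suppose $\chi(S)<0$. If $G<\Diff^1(S)$ is nilpotent and $G=G_0$, then $\Fix_c(G)\ne\emptyset$.
\end{thmx}

We deduce them from a statement that is better suited to induction. Let $d$ be the hyperbolic distance on the open disc $\D$. Call a Fuchsian group $\Gamma$ \emph{admissible} if it is finitely generated and non-abelian and its non-trivial elements are hyperbolic. Let $Q(\Gamma)$ be the group of orientation-preserving quasiconformal $C^1$ diffeomorphisms of $\D$ that commute with every element of $\Gamma$. Call $g\in Q(\Gamma)$ \emph{proper} if its displacement $\delta_g(x)=d(x,gx)$ is a proper function on $\D/\Gamma$. This is automatic when $\D/\Gamma$ is compact.

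\begin{thmx}\label{C}
Let $\Gamma$ be admissible. A finitely generated nilpotent subgroup of $Q(\Gamma)$ that contains a proper element has a global fixed point in $\D$.
\end{thmx}

Like \cite{R2}, we rely on the theorems of \cite{R1} for the plane and the sphere, and on Nielsen--Thurston theory for surfaces of finite type. No result of \cite{R2} or \cite{FHP2} is assumed. The proof in \cite{R2} goes through the isotopic triviality of the descending central series, Nielsen classes relative to infinite sets, rotation numbers of invariant measures in annuli, and two localization theorems. None of these is needed here, nor do we reprove them. The deduction of Theorem \ref{A} in section \ref{sec:A} follows \cite[\S10]{R2}. Other borrowed ideas are credited where they appear.

\section{Outlook of the paper}
Let $G$ be as in Theorem \ref{C}, and suppose that it has no global fixed point. By the planar theorem of \cite{R1}, it has no bounded orbit.

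As in \cite{FHP2,R2}, we consider many subgroups at once and apply the pigeonhole principle. Those papers use subgroups that are cyclic modulo the derived group. We use instead the kernels $H_1,\dots,H_q$ of homomorphisms $G\to\Z$. Any two of them generate a subgroup of finite index, so their fixed point sets are disjoint. We delete these sets and lift the action to the universal cover of a component of what remains. There the subgroups $H_i$ have no fixed points, and this will contradict the induction hypothesis.

Three steps are needed. Section \ref{sec:inf} shows that if one element of $G$ is proper, then the non-proper elements lie in finitely many hyperplanes, one for each end of $\D/\Gamma$. Section \ref{sec:red} finds a subsurface of negative Euler characteristic that avoids all but two of the fixed point sets and is invariant up to isotopy relative to them. Section \ref{sec:lift} uses this subsurface to lift the action. The lift again satisfies the hypotheses of Theorem \ref{C}, on a surface whose number of ends is bounded independently of $q$.

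For large $q$, some $H_i$ therefore contains a proper element upstairs, and induction applies to it. This is carried out in section \ref{sec:B}.

\section{Preliminaries}
\subsection{Nilpotent groups}
Let $G$ be a finitely generated nilpotent group. We use the following standard facts (see \cite[Chapter 5]{Ro}). Subgroups of $G$ are finitely generated, and no subgroup other than $G$ equals its own normalizer. The kernel of a non-zero homomorphism $G\to\Z$ has smaller Hirsch length than $G$. If the abelianization of $G$ has rank at most one, then $G$ is virtually cyclic. Otherwise there are infinitely many pairwise non-proportional homomorphisms $G\to\Z$.

\begin{lem}\label{lem:avoid}
Let $\psi_1,\dots,\psi_b:G\to\R$ be non-zero homomorphisms. Some $g\in G$ lies outside all their kernels. If $\varphi:G\to\Z$ is non-zero and proportional to no $\psi_k$, then $g$ can be chosen in $\ker\varphi$.
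\end{lem}
\begin{proof}
Finitely many hyperplanes do not cover a lattice. For the second claim, note that a homomorphism vanishing on $\ker\varphi$ is a multiple of $\varphi$.
\end{proof}

\begin{lem}[Plante]\label{lem:plante}
Let $G$ act on an open interval $J$ by increasing homeomorphisms, without a global fixed point. There is a non-zero homomorphism $\tau_J:G\to\R$ such that:
\begin{itemize}
\item if $\tau_J(g)>0$, then $g(t)>t$ for all $t\in J$;
\item if $\tau_J(g)=0$, then the fixed points of $g$ accumulate at both ends of $J$.
\end{itemize}
\end{lem}
\begin{proof}
By Plante's theorem (\cite{P1}, see also \cite[\S2.2.5]{Na}), $G$ preserves a non-zero Radon measure $\mu$ on $J$. The signed measure $\tau_J(g)$ of $[t,g(t))$ is independent of $t$ and additive in $g$. It vanishes exactly when $g$ has a fixed point, and then $g$ fixes $\mathrm{supp}\,\mu$ pointwise. The support accumulates at both ends, since an extreme point of it would be fixed by $G$.
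\end{proof}

\subsection{Surfaces and their homeomorphisms}
In a torsion-free Fuchsian group, an element that commutes with two non-commuting elements is trivial. If the group is non-abelian, its limit set $\Lambda$ is perfect and the pairs of endpoints of axes are dense in $\Lambda\times\Lambda$. In particular, two of its elements have crossing axes.

Let $V$ be an orientable hyperbolic surface. A closed curve is \emph{essential} if it is not null-homotopic. We use three standard facts \cite{E,FM}.
\begin{enumerate}
\item[(S1)] If $V$ has finite type and $\chi(V)<0$, then a connected $\pi_1$-injective open subset has finite type and Euler characteristic at least $\chi(V)$.
\item[(S2)] Let $M$ be a component of the complement of finitely many disjoint essential simple closed curves, with $\pi_1M$ non-abelian. Then $M$ is $\pi_1$-injective, and distinct lifts of $M$ to the universal cover have distinct stabilizers. That is, $\pi_1M$ is its own normalizer.
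\item[(S3)] Two homotopic finite families of disjoint, pairwise non-homotopic, essential simple closed curves differ by an ambient isotopy with compact support.
\end{enumerate}

We denote by $\MCG(X)$ the group of isotopy classes of orientation-preserving homeomorphisms of $X$.

\begin{teo}[{\cite{BLM}, \cite[Chapters 1, 7 and 8]{I}}]\label{teo:NT}
Let $X$ be an orientable surface of finite type, without boundary, with $\chi(X)<0$. Let $A<\MCG(X)$ be nilpotent and act trivially on $H_1(X;\Z/3)$. Then there are finitely many disjoint simple closed curves, cutting $X$ into pieces of negative Euler characteristic, with two properties. Every class in $A$ has a representative preserving each oriented curve. The group induced by $A$ on each piece is trivial or is generated by a pseudo-Anosov class.
\end{teo}

\subsection{Fixed points}
\begin{teo}[{\cite[Theorems 1.2--1.4 and Corollary 1.1]{R1}}]\label{teo:plane}
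Let $G$ be a finitely generated nilpotent group of orientation-preserving $C^1$ diffeomorphisms.
\begin{enumerate}
\item On $\R^2$, the group $G$ has a global fixed point if it has a bounded orbit, or if one of its elements has a non-empty compact fixed point set.
\item On the sphere or the closed disc, $G$ has an orbit with at most two points.
\end{enumerate}
\end{teo}

The next lemma produces bounded orbits. A similar reduction to finite sets occurs in \cite[\S8]{R2}.

\begin{lem}\label{lem:loop}
Let $f$ be a homeomorphism of $\D$ preserving a closed set $E$. Suppose that an essential loop $\alpha$ in $\D\setminus E$ is freely homotopic there to $f(\alpha)$. Then $f$ has a bounded orbit in $E$.
\end{lem}
\begin{proof}
Let $\mathcal F$ be the family of finite sets $F\subset E$ such that $\alpha$ is essential in $\D\setminus F$. It is invariant under $f^{\pm1}$ and does not contain the empty set.

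To see that $\mathcal F\ne\emptyset$, take a compact connected subsurface $R\subset\D\setminus E$ containing $\alpha$. Add to $R$ the bounded complementary discs that miss $E$, and choose a point of $E$ in each of the others. If $F$ is the set of chosen points, then $R\to\D\setminus F$ is a homotopy equivalence, so $F\in\mathcal F$.

Let $B$ be an open hyperbolic ball containing $\alpha$. For finite $F$, the inclusion $B\setminus F\to\D\setminus(F\cap B)$ is a homotopy equivalence. Hence $F\in\mathcal F$ implies $F\cap B\in\mathcal F$. The union of the minimal members of $\mathcal F$ is therefore a non-empty invariant subset of $E\cap B$.
\end{proof}

\section{Dynamics at infinity}\label{sec:inf}
From now on $\Gamma$ is admissible, with limit set $\Lambda$, and $\pi:\D\to V=\D/\Gamma$ is the projection. The surface $V$ is the interior of the compact surface $\overline V=(\overline\D\setminus\Lambda)/\Gamma$. The components of $\partial\D\setminus\Lambda$ are the \emph{gaps} of $\Gamma$. Their $\Gamma$-orbits correspond to the ends of $V$, of which there are at most $2-\chi(V)$.

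Quasiconformal homeomorphisms of $\D$ are quasi-isometries and extend to $\overline\D$. Those that fix three given boundary points and satisfy a given bound on the dilatation form a compact set of homeomorphisms of $\overline\D$ \cite[Chapter II]{LV}.

An element $g\in Q(\Gamma)$ fixes $\Lambda$ pointwise, so it preserves each gap. It induces a homeomorphism $\bar g$ of $\overline V$ homotopic to the identity. We say that $g$ is \emph{proper at} $\xi\in\partial\D\setminus\Lambda$ if $\delta_g(x)\to\infty$ as $x\to\xi$. This holds whenever $g(\xi)\ne\xi$. Since $\overline V$ is compact, $g$ is proper if and only if it is proper at every point of every gap.

\begin{lem}\label{lem:ratio}
Let $g\in Q(\Gamma)$ fix a point $\xi$ of a gap. Use the upper half-plane model with $\xi=0$ and $\infty\in\Lambda$. The following are equivalent.
\begin{enumerate}
\item $g$ is proper at $\xi$.
\item $|g(z)/z|$ tends to $0$ or to $\infty$ as $z\to0$ in the closed half-plane.
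\item The same holds as $z\to0$ along one of the two real half-axes.
\end{enumerate}
Moreover, if $g^n$ is proper at $\xi$ for some $n\in\Z$, then so is $g$.
\end{lem}
\begin{proof}
The maps $z\mapsto g(tz)/g(t)$, $t>0$, fix $0,1,\infty$ and have the same maximal dilatation. By compactness there is $C$ such that
\[ C^{-1}g(|z|)\le|g(z)|\le Cg(|z|),\qquad d\bigl(g(it),ig(t)\bigr)\le C .\]
The first estimate shows that (2) and (3) are equivalent. The second gives $\delta_g(it)\le|\log(g(t)/t)|+C$, so (1) implies (3) by continuity. The inequality $\delta_g(z)\ge\bigl|\log|g(z)/z|\bigr|$ shows that (2) implies (1). Finally, $g^{\pm1}$ are quasi-isometries, so $\delta_{g^n}$ is bounded on any set where $\delta_g$ is bounded.
\end{proof}

The cyclic case of Theorem \ref{C} is now an index count in the manner of Nielsen \cite{Ni}.

\begin{lem}\label{lem:cyclic}
A proper element $g\in Q(\Gamma)$ has a fixed point in $\D$.
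\end{lem}
\begin{proof}
The fixed points of $g$ in $\overline\D\setminus\Lambda$ project to a fixed point class of $\bar g$. By homotopy invariance \cite{J}, its index is $\chi(V)<0$. By Lemma \ref{lem:ratio}(2), a point of this class on $\partial\overline V$ is an isolated fixed point, and is a sink or a source. A boundary sink has index $1$ and a boundary source has index $0$. So the class contains an interior point.
\end{proof}

\begin{pro}\label{pro:ends}
Let $G<Q(\Gamma)$ be finitely generated and nilpotent, and let $b$ be the number of ends of $V$. If $G$ contains a proper element, there are non-zero homomorphisms $\psi_1,\dots,\psi_b:G\to\R$ such that every element outside their kernels is proper.
\end{pro}
\begin{proof}
Let $f\in G$ be proper and let $I$ be a gap. It suffices to find $\psi\neq0$ such that every $g\notin\ker\psi$ is proper at all points of $I$. If $G$ has no global fixed point in $I$, take $\psi=\tau_I$ from Lemma \ref{lem:plante}.

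Otherwise $F=\Fix(G)\cap I$ is non-empty, closed in $I$, and invariant under the stabilizer of $I$ in $\Gamma$. It is discrete by Lemma \ref{lem:ratio} applied to $f$. So $F$ cuts $I$ into consecutive intervals $J_k$, $k\in\Z$. Let $J$ be one of them and $\xi$ an endpoint of $J$. We claim that
\begin{equation}\label{eq:tau}
g\text{ is proper at }\xi\iff\tau_J(g)\ne0 .
\end{equation}
If $\tau_J(g)=0$, then fixed points of $g$ accumulate at $\xi$, so $g$ is not proper at $\xi$. In particular $\tau_J(f)\ne0$.

Suppose $\tau_J(g)\ne0$ and use the coordinate of Lemma \ref{lem:ratio}. Replacing $f$ by $f^{-1}$ if necessary, we have $f(t)/t\to0$ as $t\to0$. Choose $n\in\Z$ so that $\tau_J(f^{-1}g^n)$ has the sign of $\tau_J(f)$. Then $f^{-1}g^n$ moves each point of $J$ towards $\xi$, so $|g^n(t)|<|f(t)|$ on $J$. By Lemma \ref{lem:ratio}, $g^n$ is proper at $\xi$, and so is $g$. This proves \eqref{eq:tau}.

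Consecutive intervals share an endpoint, so all the $\tau_{J_k}$ have the same kernel. An element outside this kernel is proper at each point of $F$ and has no other fixed point in $I$. Take $\psi=\tau_{J_0}$.
\end{proof}

\section{Thurston decomposition}\label{sec:red}
\begin{defi}\label{def:frame}
The \emph{framework} of this section consists of:
\begin{itemize}
\item a finitely generated nilpotent group $G<Q(\Gamma)$ with no bounded orbit in $\D$;
\item non-zero, pairwise non-proportional homomorphisms $\varphi_1,\dots,\varphi_q$ from $G$ to $\Z$, with kernels $H_1,\dots,H_q$.
\end{itemize}
We put $\tilde K_i=\Fix(H_i)\cap\D$ and require each $K_i=\pi(\tilde K_i)$ to be compact. We write $K=\bigcup K_i$ and $\tilde K=\pi^{-1}(K)$. The set of accumulation points of $K_i$ is $K_i'$.
\end{defi}

Each $\tilde K_i$ is invariant under $G$ and $\Gamma$. If $\varphi_i(g)\ne0$, then $\langle g\rangle H_i$ has finite index in $G$. Therefore
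\begin{equation}\label{eq:unb}
\varphi_i(g)\ne0\ \Longrightarrow\ g\text{ has no bounded orbit in }\tilde K_i .
\end{equation}
Taking $g\in H_j$ shows that the $K_i$ are pairwise disjoint. The goal of the section is the following result.

\begin{pro}\label{pro:red}
Discard at most two suitable indices, and let $K$ be the union of the remaining $K_i$. Then there are a finite index subgroup $G^*<G$ and a connected open set $M\subset V\setminus K$ such that:
\begin{itemize}
\item $\pi_1M$ is non-abelian and injects into $\Gamma$;
\item for all $g\in G^*$, the map $\bar g|_M$ is homotopic in $V\setminus K$ to the inclusion.
\end{itemize}
\end{pro}

\subsection{Separating the fixed point sets}
The first lemma is essentially Handel's \cite[Lemma 4.1]{H}; see also \cite[\S3]{FHP2}.

\begin{lem}\label{lem:local}
The set $K_i'$ has a neighborhood $N_i$ such that $H_i$ fixes the free homotopy class in $V\setminus K$ of every loop in $N_i\setminus K$.
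\end{lem}
\begin{proof}
Since $H_i$ is finitely generated, it suffices to treat one $h\in H_i$. We show that the geodesic segment $[x,hx]$ misses $\tilde K$ when $x\notin\tilde K$ and $\pi(x)$ is close to $K_i'$. These segments then project to the required homotopy.

Otherwise, after translating by $\Gamma$, there are $x_n\notin\tilde K$ and $y_n\in\tilde K\cap[x_n,hx_n]$ converging to an accumulation point $a$ of $\tilde K_i$. For large $n$ we have $y_n\in\tilde K_i$. In the Klein model this gives
\[ h(x_n)-h(y_n)=-\lambda_n(x_n-y_n),\qquad\lambda_n>0 .\]
As $h$ is a $C^1$ diffeomorphism, $Dh_a$ has a negative eigenvalue. It also has the eigenvalue $1$, because $a$ is a non-isolated fixed point. This contradicts $\det Dh_a>0$.
\end{proof}

Give each component of $V\setminus K$ its own complete conformal hyperbolic metric. The cusps correspond to the isolated points of $K$. The group $G$ acts on the closed geodesics of $V\setminus K$ through their free homotopy classes, and this action preserves crossing.

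\begin{lem}\label{lem:sep}
There is a finite set $\mathcal R$ of disjoint simple closed geodesics of $V\setminus K$, invariant under a finite index subgroup of $G$, such that no component of $V\setminus\mathcal R$ meets two of the sets $K_i'$.
\end{lem}
\begin{proof}
Choose disjoint compact subsurfaces $W_i\subset N_i$ with $K_i'\subset W_i$ and $\partial W_i\cap K=\emptyset$, such that every component of $W_i$ meets $K_i'$. Add to $W_i$ each disc that is bounded by a curve of $\partial W_i$ and contains at most one point of $K$. The $W_i$ remain disjoint, and each boundary curve is now homotopic in $V\setminus K$ to a geodesic. The surface $Y=V\setminus\bigcup\operatorname{int}W_i$ contains only finitely many points of $K$.

For $g\in G$, let $L_i^g$ be the union of the geodesics homotopic to the curves of $\bar g(\partial W_i)$. Let $O_i^g$ be the union of the components of $V\setminus L_i^g$ that meet $K_i'$, and put $Y^g=V\setminus\bigcup_iO_i^g$. By (S3), these sets are obtained from $\bar g(\operatorname{int}W_i)$ and $\bar g(Y)$ by straightening the boundary curves. In this process the components of $\bar g(Y)$ that are compact annuli missing $K$ collapse to geodesics. So $O_1^g,\dots,O_q^g$ are disjoint, and $Y^g\setminus K$ is closed and locally convex in $V\setminus K$. A closed geodesic lies in $Y^g$ exactly when it is homotopic in $V\setminus K$ to a curve in $\bar g(Y)$.

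By Lemma \ref{lem:local}, $O_i^g$ depends only on the coset $gH_i$. The subgroup $G^1=\bigcap_{i\ne j}H_iH_j$ has finite index in $G$. Given $g,g'\in G^1$ and $i\ne j$, there is $k\in gH_i\cap g'H_j$, and hence
\begin{equation}\label{eq:disj}
O_i^g\cap O_j^{g'}=O_i^k\cap O_j^k=\emptyset .
\end{equation}

For a non-empty finite set $A\subset G^1$, put $Y_A=\bigcap_{g\in A}Y^g$. Let $\mathcal P_A$ be the set of closed geodesics contained in $Y_A$, so that $g\mathcal P_A=\mathcal P_{gA}$. Each component of $Y_A\setminus K$ is closed, locally convex and of finite type. It therefore contains its convex core, which we take to be empty if the component contains no closed geodesic. Let $Z_A$ be the union of these cores. It is a finite disjoint union of simple closed geodesics and finite area subsurfaces bounded by closed geodesics. The closed geodesics in $Z_A$ are those of $\mathcal P_A$.

The set $Z_A$ decreases as $A$ grows, and its area is a multiple of $2\pi$. Choose $A$ minimizing first the area and then the number of components. Then $Z_{A'}=Z_A$ for every finite $A'$ with $A\subset A'\subset G^1$. Thus $\mathcal P_A=\bigcap_{g\in G^1}\mathcal P_{\{g\}}$ is $G^1$-invariant. Let $\mathcal R$ consist of the geodesics in the frontier of $Z_A$. They are the members of $\mathcal P_A$ that are crossed by no member of $\mathcal P_A$, so $\mathcal R$ is $G^1$-invariant.

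Finally, let $c$ be a path in $V$ from $K_i'$ to $K_j'$, with $i\neq j$. By \eqref{eq:disj}, $c$ starts inside $O=\bigcup_{g\in A}O_i^g$ and ends outside its closure, and $\partial O\subset Y_A\setminus K$. The oriented boundary $\partial O$ is a finite sum of piecewise geodesic loops. One of them has non-zero algebraic intersection with $c$. This loop is neither null-homotopic in $V\setminus K$ nor homotopic into a cusp. So it is homotopic to a geodesic of $\mathcal P_A$, which $c$ must meet. Since $c$ starts outside $Y_A$, it meets $\mathcal R$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:red}}
We use the following construction twice. Take finitely many disjoint simple closed curves in a finite type surface with $\chi<0$. The essential ones cut the surface into pieces, and some piece $M$ has $\chi(M)<0$. Removing from $M$ the outermost closed discs bounded by the other curves leaves a component $X$ of the complement of the whole family. We call $(M,X)$ a \emph{large piece}.

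Let $(M_1,X_1)$ be a large piece for $V$ and the family $\mathcal R$ of Lemma \ref{lem:sep}. For $g$ in a finite index subgroup, (S3) shows that $\bar g$ is isotopic rel $K$ to a homeomorphism $\theta_g$ preserving each oriented curve of $\mathcal R$.

\emph{First index.} At most one $K_i'$ meets $X_1$. Discard that index and shrink $K$ accordingly. Now $X_1\cap K$ is finite. Let $\Sigma$ be obtained from $M_1$ by removing this finite set and those outermost discs that meet $K$. It has finite type, $\chi(\Sigma)<0$, and it is cut out of $V\setminus K$ by essential curves. By (S2), the outer automorphism of $\pi_1\Sigma$ induced by $\theta_g$ depends only on $g$. So $g\mapsto[\theta_g|_\Sigma]\in\MCG(\Sigma)$ is a homomorphism.

Theorem \ref{teo:NT} applies to the image of a finite index subgroup $G^*$ and gives a family $\mathcal R'$ of curves in $\Sigma$. After an isotopy with compact support in $\Sigma$, each $\theta_g$ with $g\in G^*$ preserves these oriented curves. Let $(M,X)$ be a large piece for $M_1$ and the family formed by $\mathcal R'$ and the boundaries of the removed discs. Then $X\setminus K$ is a component of $\Sigma\setminus\mathcal R'$. So the kernel $B$ of $G^*\to\MCG(X\setminus K)$ has cyclic quotient $G^*/B$.

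Lift the isotopy from $\bar g$ to $\theta_g$, starting at $g$. It ends at a lift $\tilde\theta_g$ that commutes with $\Gamma$ and agrees with $g$ on $\tilde K$.

\emph{Second index.} Let $g\in B$. We may take $\theta_g$ to be the identity on a compact core $X_0$ of $X\setminus K$. On each component of $\pi^{-1}(X_0)$, the map $\tilde\theta_g$ agrees with an element of $\Gamma$. That element commutes with the non-abelian stabilizer of the component, so it is trivial. The set $K\cap M$ is covered by discs bounded by curves of $\partial X_0$, and $\tilde\theta_g$ preserves every lift of these discs. Hence all points over $K\cap M$ have bounded $g$-orbits.

By \eqref{eq:unb}, if $K_j$ meets $M$ then $\varphi_j$ vanishes on $B$. As $G^*/B$ is cyclic, this happens for at most one $j$. Discard it, so that $M\cap K=\emptyset$.

Now let $g\in G^*$, and let $\tilde M$ be a component of $\pi^{-1}(M)$. The component $\tilde\theta_g(\tilde M)$ has the same stabilizer as $\tilde M$, so it equals $\tilde M$ by (S2). Thus $\theta_g|_M$ has a lift commuting with the deck group of $\tilde M\to M$, and it is homotopic to the identity of $M$. Since $\bar g$ is isotopic to $\theta_g$ rel $K$, the proof is complete. \qed

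\section{Lifting the action}\label{sec:lift}
\begin{pro}\label{pro:lift}
Let $G<Q(\Gamma)$ be finitely generated and nilpotent, let $K\subset V$ be compact and invariant, and put $\tilde K=\pi^{-1}(K)$. Let $f\in G$ be proper, with no bounded orbit in $\tilde K$. Let $M\subset V\setminus K$ be a connected open set whose fundamental group is non-abelian and injects into $\Gamma$. Suppose that $\bar f|_M$ is homotopic in $V\setminus K$ to the inclusion.

Then there are an admissible group $\Delta$, a homomorphism $g\mapsto\hat g$ from $G$ to $Q(\Delta)$, and a map $P:\D\to\D\setminus\tilde K$ such that
\[ \chi(\D/\Delta)\ge\chi(V),\qquad \hat f\text{ is proper},\qquad P\hat g=gP\ \text{ for all }g\in G. \]
\end{pro}

We fix notation for the proof. Let $U$ be the component of $V\setminus K$ containing $M$. It is invariant under $\bar f$. Write $U=\hat\D/\Pi$, where $\hat\D$ is a second copy of the disc and $\Pi$ is a torsion-free Fuchsian group. The inclusion $U\subset V$ lifts to a holomorphic map $P:\hat\D\to\D$, equivariant for a homomorphism $\iota:\Pi\to\Gamma$. The map $P$ is the universal covering of a component $\Omega$ of $\D\setminus\tilde K$, with deck group $\ker\iota$. Since $P$ is locally conformal, lifts of elements of $G$ to $\hat\D$ are quasiconformal $C^1$ diffeomorphisms.

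Lifting the homotopy on $M$ gives a lift $\hat f$ of $\bar f|_U$ that commutes with $\pi_1M<\Pi$. We have $P\hat f=\gamma fP$ for some $\gamma\in\Gamma$. This $\gamma$ commutes with $\iota(\pi_1M)$, so $\gamma=1$. Define
\[ \Delta=\{\sigma\in\Pi:\ \sigma\hat f=\hat f\sigma\}. \]
This group is non-abelian. Moreover,
\begin{equation}\label{eq:inj}
\iota\text{ is injective on }\Delta .
\end{equation}
Indeed, a non-trivial element of $\Delta\cap\ker\iota$ represents an essential loop in $\Omega$ that is freely homotopic to its image under $f$. Lemma \ref{lem:loop} excludes this.

\subsection{The new surface}
The next lemma is a variant of \cite[Lemma 2.2]{HT} and \cite[Lemma 2.12]{FHP1}.

\begin{lem}\label{lem:cross}
Let $f_1,f_2$ be lifts of $\bar f|_U$ whose centralizers $\Delta_1,\Delta_2$ in $\Pi$ are non-abelian. If $\alpha\in\Delta_1$ and $\beta\in\Delta_2$ have crossing axes, then $f_1=f_2$.
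\end{lem}
\begin{proof}
The map $f_1$ fixes the limit set of $\Delta_1$ pointwise. So it preserves both open arcs bounded by the fixed points of $\alpha$, and it has a fixed point in one of them, say $J$.

Since $f_1\in\Pi f_2$, conjugation by $f_1$ preserves the conjugacy class of $\beta$ in $\Pi$. Consider the axes of the conjugates of $\beta$ that cross the axis of $\alpha$. They are finite in number modulo $\langle\alpha\rangle$, so their endpoints in $J$ form a closed, discrete, $f_1$-invariant subset of $J$. An increasing homeomorphism of $J$ with a fixed point fixes such a set pointwise. Thus the conjugate elements $f_1\beta f_1^{-1}$ and $\beta$ share their attracting or their repelling point. As $\Pi$ is discrete, they are equal.

So $\beta\in\Delta_1$, and by symmetry $\alpha\in\Delta_2$. The element $f_1f_2^{-1}\in\Pi$ commutes with both $\alpha$ and $\beta$, hence it is trivial.
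\end{proof}

\begin{lem}\label{lem:adm}
The group $\Delta$ is admissible and $\chi(\hat\D/\Delta)\ge\chi(V)$.
\end{lem}
\begin{proof}
Let $C$ be the interior of the convex hull of the limit set $\Lambda_\Delta$. Suppose $\sigma\in\Pi$ and $\sigma C\cap C\ne\emptyset$. Then two points of $\Lambda_\Delta$ separate two points of $\sigma\Lambda_\Delta$. Otherwise, as $\Lambda_\Delta$ is perfect, $\sigma\Lambda_\Delta$ would lie in the closure of a single complementary arc of $\Lambda_\Delta$. Hence an axis of $\Delta$ crosses an axis of $\sigma\Delta\sigma^{-1}$. Lemma \ref{lem:cross} gives $\sigma\hat f\sigma^{-1}=\hat f$, that is, $\sigma\in\Delta$.

So $C/\Delta$ embeds in $U$ as an open set. It is $\pi_1$-injective in $V$ by \eqref{eq:inj}. By (S1), $\Delta$ is finitely generated and $\chi(\hat\D/\Delta)\ge\chi(V)$. By the Schwarz lemma, $\iota$ does not increase translation lengths. With \eqref{eq:inj}, this shows that $\Delta$ has no parabolic elements.
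\end{proof}

\begin{lem}\label{lem:proper}
The element $\hat f\in Q(\Delta)$ is proper.
\end{lem}
\begin{proof}
Let $x_n\in\hat\D$ be a sequence on which $\delta_{\hat f}$ is bounded. We must find a subsequence converging in $\hat\D/\Delta$. By the Schwarz lemma, $\delta_f(Px_n)$ is bounded. Since $f$ is proper, we may assume that $y_n=\gamma_nPx_n$ converges to some $y\in\D$, for suitable $\gamma_n\in\Gamma$.

Suppose $y\in\tilde K$. The holomorphic maps $\gamma_nP$ omit $y$. So $y_n$ and $f(y_n)=\gamma_nP\hat f(x_n)$ stay at bounded distance in the hyperbolic metric of $\D\setminus\{y\}$. This metric is complete, so $f(y_n)\to y$. Then $f$ fixes $y$, although it has no bounded orbit in $\tilde K$.

Hence $\pi(y)\in U$, and we conclude by Nielsen's finiteness argument \cite{Ni}. Write $x_n=\sigma_nw_n$, with $\sigma_n\in\Pi$ and $w_n$ convergent. The lifts $\sigma_n^{-1}\hat f\sigma_n\in\Pi\hat f$ move $w_n$ a bounded distance, so only finitely many of them are distinct. Pass to a subsequence on which they are equal. Then all $\sigma_n$ lie in one coset $\Delta\sigma$, and $x_n$ converges modulo $\Delta$.
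\end{proof}

\subsection{Proof of Proposition \ref{pro:lift}}
It remains to lift the other elements of $G$. Let $E$ be the set of $g\in G$ that preserve $\Omega$ and have a lift $\hat g$, with $P\hat g=gP$, commuting with $\Delta$. It is a subgroup containing $f$. The lift $\hat g$ is unique because $\Delta$ is non-abelian, so $g\mapsto\hat g$ is a homomorphism $E\to Q(\Delta)$. Since $G$ is nilpotent, we get $E=G$ once we show that $E$ is its own normalizer.

Let $g$ normalize $E$. By \eqref{eq:inj}, there are $\alpha,\beta\in\Delta$ such that $\iota(\alpha)$ and $\iota(\beta)$ have crossing axes. Denote the axes of $\alpha$ and $\beta$ by $A_\alpha,A_\beta\subset\hat\D$. The path $P(A_\alpha)$ joins the fixed points of $\iota(\alpha)$, and $gP(A_\beta)$ joins those of $\iota(\beta)$. So the two paths meet, say $P(x)=gP(x')$ with $x\in A_\alpha$ and $x'\in A_\beta$. It follows that $g\Omega=\Omega$. Let $\hat g$ be the lift of $g|_\Omega$ with $\hat g(x')=x$. It normalizes $\Pi$, and
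\begin{equation}\label{eq:iota}
\iota(\hat g\sigma\hat g^{-1})=\iota(\sigma)\qquad\text{for all }\sigma\in\Pi .
\end{equation}

The element $\beta'=\hat g\beta\hat g^{-1}$ is hyperbolic, because $\iota(\beta')=\iota(\beta)$. As before, $P(A_{\beta'})$ meets $P(A_\alpha)$. After composing $\hat g$ with an element of $\ker\iota$, which preserves \eqref{eq:iota}, we may assume that $A_{\beta'}$ meets $A_\alpha$. These axes then cross, since $\alpha$ and $\beta'$ do not commute.

Put $k=g^{-1}fg\in E$. The map $\hat g\hat k\hat g^{-1}$ is a lift of $\bar f|_U$ that commutes with $\hat g\Delta\hat g^{-1}$. By Lemma \ref{lem:cross} it equals $\hat f$. Hence $\hat g\Delta\hat g^{-1}\subset\Delta$. Now \eqref{eq:inj} and \eqref{eq:iota} show that $\hat g$ commutes with $\Delta$, so $g\in E$. Together with Lemmas \ref{lem:adm} and \ref{lem:proper}, this proves the proposition. \qed

\section{Proof of Theorem \ref{B}}\label{sec:B}
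\subsection{Proof of Theorem \ref{C}}
We argue by induction on the Hirsch length of $G$, for all admissible groups at once. Suppose that $G$ has no global fixed point in $\D$. By Theorem \ref{teo:plane}, it has no bounded orbit; in particular it is infinite. Let $\psi_1,\dots,\psi_b$ be given by Proposition \ref{pro:ends}.

Suppose that $G$ is virtually cyclic. Choose an element $g$ of infinite order outside the kernels of the $\psi_k$. It has a fixed point by Lemma \ref{lem:cyclic}. The $G$-orbit of this point is finite, a contradiction.

Otherwise, put $q=5-\chi(V)$. Choose non-zero homomorphisms $\varphi_1,\dots,\varphi_q:G\to\Z$ that are proportional neither to each other nor to any $\psi_k$. By Lemma \ref{lem:avoid}, each $H_i=\ker\varphi_i$ contains a proper element. So each $K_i$ is compact, and we are in the framework of Definition \ref{def:frame}. Proposition \ref{pro:red} provides $K$, $M$ and $G^*$, and at least $3-\chi(V)$ indices remain.

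Choose $f\in G^*$ outside the kernels of all the $\varphi_i$ and $\psi_k$. It is proper, and by \eqref{eq:unb} it has no bounded orbit in $\tilde K$. Proposition \ref{pro:lift} provides $\Delta$, $P$ and $g\mapsto\hat g$.

The surface $\hat\D/\Delta$ has at most $2-\chi(V)$ ends. By Proposition \ref{pro:ends}, there are at most $2-\chi(V)$ non-zero homomorphisms $G\to\R$ such that $\hat g$ is proper for every $g$ outside their kernels. For some remaining index $i$, the homomorphism $\varphi_i$ is proportional to none of them. Then $\hat H_i<Q(\Delta)$ contains a proper element by Lemma \ref{lem:avoid}. By induction, $\hat H_i$ fixes a point $x\in\hat\D$. Hence $P(x)\in\tilde K_i$, whereas $P$ omits $\tilde K$. This contradiction proves the theorem. \qed

\begin{cor}\label{cor:closed}
Let $\Gamma$ be admissible. Every finitely generated nilpotent subgroup of $Q(\Gamma)$ has a global fixed point in $\overline\D\setminus\Lambda$.
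\end{cor}
\begin{proof}
Suppose that no gap contains a global fixed point. Apply Lemma \ref{lem:plante} to one gap in each $\Gamma$-orbit. By Lemma \ref{lem:avoid}, some element has no fixed point in any gap. It is proper, so Theorem \ref{C} applies.
\end{proof}

\subsection{End of the proof of Theorem \ref{B}}\label{sec:endB}
Passing to the orientation cover does not change the identity lifts, so we may assume that $S$ is orientable. A smooth Riemannian metric makes $S$ a compact Riemann surface, possibly bordered. Hence $S=(\overline\D\setminus\Lambda)/\Gamma$ for an admissible group $\Gamma$. By compactness, orientation-preserving $C^1$ diffeomorphisms of $S$ are quasiconformal. So the identity lifts form a subgroup of $Q(\Gamma)$ isomorphic to $G$.

By Corollary \ref{cor:closed}, any finitely many of the compact sets $\Fix_c(g)$, $g\in G$, have a common point. Therefore $\Fix_c(G)\ne\emptyset$. \qed

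\section{Proof of Theorem \ref{A}}\label{sec:A}
We follow \cite[\S10]{R2}, including the trace computation of subsection \ref{sec:pA}. Corollary \ref{cor:closed} replaces the auxiliary theorem used there. In this section, a number is \emph{bounded} if it is bounded in terms of $\chi(S)$. Until subsection \ref{sec:loc}, $G$ is finitely generated and hence nilpotent.

\subsection{Reduction step}
If $S$ is not orientable, replace it by its orientation cover and each $g$ by its orientation-preserving lift. Elements of $G_0$ lift to maps isotopic to the identity, with the same identity lifts. So we may assume that $S$ is orientable. If $\chi(S)>0$, Theorem \ref{teo:plane}(2) applied to the orientation-preserving subgroup gives an orbit with at most four points.

Let $\chi(S)<0$ and uniformize $S$ as in subsection \ref{sec:endB}. The set $\Fix_c(G_0)$ is $G$-invariant. It thus suffices to find a point in it that is fixed by a subgroup of bounded index. The elements that preserve the orientation and act trivially on $H_1(S;\Z/3)$ form a subgroup of bounded index containing $G_0$. Replace $G$ by this subgroup, and decompose the interior of $S$ by Theorem \ref{teo:NT}.

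\subsection{First case: some piece is pseudo-Anosov}\label{sec:pA}
Suppose that $G$ induces on a piece $N$ the group generated by the class of a pseudo-Anosov homeomorphism $\theta$. Regard $N$ as a closed surface $\overline N$ of genus $n$ with $r$ punctures.

We claim that $\theta$ has a periodic point in $N$ of bounded period. By the Euler--Poincar\'e formula, the unstable foliation has at most $6|\chi(N)|$ prongs in total at its singularities and punctures. So a bounded power $\eta$ of $\theta$ fixes all singularities, punctures and prongs. Suppose that $\eta^k$ has no fixed point in $N$ for $1\le k\le2n+1$. Then there are no singularities in $N$, and the numbers $p_j$ of prongs at the punctures add up to $-2\chi(N)$. Let $t_k$ be the trace of $\eta^k$ on $H_1(\overline N;\R)$. The Lefschetz formula gives
\[ t_k=2-\sum_{j=1}^r(1-p_j)=2n-\chi(N)\qquad(1\le k\le2n+1), \]
while $t_0=2n$. Let $\sum_{j=0}^{2n}a_jx^j$ be the characteristic polynomial of $\eta_*$. By the Cayley--Hamilton theorem,
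\[ 0=\sum_{j=0}^{2n}a_j(t_j-t_{j+1})=a_0\,\chi(N). \]
Both factors are non-zero, and this contradiction proves the claim.

So $\theta^s(z)=z$ for some $z\in N$ and some bounded $s\geq1$. Replace $G$ by the preimage of $\langle[\theta^s]\rangle$, which still contains $G_0$. Fix $\tilde z\in\D$ over $z$, so that $\pi_1(N,z)<\Gamma$. If $g$ induces $[\theta^{sk}]$ on $N$, let $\tilde g$ be the unique lift of $g$ that acts on $\pi_1(N,z)$, by conjugation, as $\theta^{sk}_*$. The map $g\mapsto\tilde g$ is a homomorphism, and it gives the identity lifts on $G_0$.

For $k=1$, the lift $\tilde g$ corresponds to the Nielsen class of an interior fixed point of a pseudo-Anosov piece. By classical Nielsen theory, the fixed point set of such a lift is a non-empty compact subset of $\D$ (see \cite{JG} and \cite[Proposition 4.2]{FHP1}). By Theorem \ref{teo:plane}(1), the lifts have a common fixed point. It projects to a point of $\Fix(G)\cap\Fix_c(G_0)$.

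\subsection{Second case: all pieces are trivial}
Now every element of $G$ is isotopic to a product of powers of Dehn twists along the reducing curves. Delete the curves along which no element twists, and take the others to be geodesics. Let $\tilde N\subset\D$ be a lift of a complementary piece. Its stabilizer $\Delta<\Gamma$ is admissible. Each $g\in G$ has a unique lift $\tilde g$ commuting with $\Delta$, and this is the identity lift when $g\in G_0$. By Corollary \ref{cor:closed}, these lifts have a common fixed point $x$ in $\D$ or in a gap of $\Delta$.

Let $I$ be a gap of $\Delta$ that is not a gap of $\Gamma$. It is cut off by a lift of a reducing curve, with stabilizer $\langle T\rangle$. Let $\Delta'$ be the stabilizer of the lifted piece on the other side of that line. Its limit set meets $I$. If $g$ twists along the curve, then $T^{-k}\tilde g$ commutes with $\Delta'$ for some $k\ne0$. So $\tilde g$ agrees with $T^k$ on the limit set of $\Delta'$. Thus an orbit of $\tilde g$ runs from one end of $I$ to the other, and $\tilde g$ has no fixed point in $I$.

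Consequently $x\in\overline\D\setminus\Lambda$, and $x$ projects to a point of $\Fix(G)\cap\Fix_c(G_0)$.

\subsection{Locally nilpotent case}\label{sec:loc}
Let $m$ be the bound just obtained, and let $G$ be locally nilpotent. For a finitely generated $H<G$, let $F(H)$ be the set of points whose $H$-orbit has at most $m$ elements. If $\chi(S)<0$, intersect this set with $\Fix_c(H_0)$. The sets $F(H)$ are compact and non-empty, and $F(\langle H,H'\rangle)\subset F(H)\cap F(H')$. So they have a common point. Its $G$-orbit has at most $m$ elements, and it lies in $\Fix_c(G_0)$ when $\chi(S)<0$. \qed

\end{document}
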